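\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\halfskip{\vskip 10pt plus 1pt minus 1pt}
\def\CC{\mathbb C}
\def\DD{\mathbb D}
\def\NN{\mathbb N}
\def\PP{\mathbb P}
\def\CE{\mathcal E}
\def\CF{\mathcal F}
\def\CH{\mathcal H}
\def\CO{\mathcal O}
\def\CU{\mathcal U}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\intt{\operatorname{int}}
\def\too{\longrightarrow}
\def\wdht{\widehat}
\def\wdtl{\widetilde}

\begin{document}

\title{Exceptional slices of domains of holomorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Riemann domain over $\CC^k\times\CC^\ell$ which is a domain of holomorphy
for a family $\CF$. Jarnicki and Pflug proved that the slice $X_a$ inherits this property
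for all $a$ outside a pluripolar set. We characterize the exceptional sets that occur,
for all $k$ and $\ell$. For finite families they are exactly the sets of discontinuity of
upper envelopes of continuous plurisubharmonic functions, and this remains true for
mappings into an arbitrary complex space. For arbitrary families of functions they are
exactly the sets $\{\psi<\psi^\ast\}$, where $\psi$ is an upper envelope of Hartogs
functions. For $k=1$ these two classes consist of all polar $F_\sigma$ sets and of all
polar sets, respectively. We also prove a converse theorem without univalence or fatness,
and a slice theorem for domains of meromorphy.
\end{abstract}

\maketitle

\section{Introduction -- slices of Riemann domains}

Our Riemann domains $(X,p)$ over $\CC^n$ are countable at infinity, but need not be
connected; the general reference is \cite{JarPfl2000}. A {\it section} over an open set
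$U\subset\CC^n$ is a holomorphic mapping $s:U\too X$ with $p\circ s=\operatorname{id}_U$.
Two sections over a domain which agree at one point are equal. We write $\PP(c,r)$ for the
polydisc with center $c$ and radius $r$, and $\DD$ for the unit disc. The supremum of the
radii $r$ for which a section over $\PP(p(x),r)$ passes through $x$ is denoted by $d_X(x)$.

Let $Y$ be a complex space (reduced, Hausdorff, with a countable base) and let
$\varnothing\neq\CF\subset\CO(X,Y)$. We call $X$ an {\it $\CF$--domain of holomorphy} if:
\begin{itemize}
\item[(E)] whenever $s$ is a section over $\PP(c,r)$, $R>r$, and every $f\circ s$,
$f\in\CF$, extends to a holomorphic mapping $\PP(c,R)\too Y$, we have $d_X(s(c))\geq R$;
\item[(W)] two sections $s,s'$ over a polydisc with $f\circ s=f\circ s'$ for all
$f\in\CF$ are equal.
\end{itemize}
For $Y=\CC$ this is the usual notion: (E) says that $X$ is an $\CF$--domain of existence,
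and (W) says that $\CF$ weakly separates points.

Now let $p=(p',p''):X\too\CC^k\times\CC^\ell$. The {\it slice} $X_a:=(p')^{-1}(a)$, with
the projection $p''$, is a Riemann domain over $\CC^\ell$. Put
$\CF_a:=\{f|_{X_a}:f\in\CF\}$ and define the {\it exceptional set}
$$
S_k(X,\CF):=\{a\in p'(X): X_a\text{ is not an $\CF_a$--domain of holomorphy}\}.
$$
The set $S^\ell(X,\CF)\subset\CC^\ell$ is defined in the same way from the fibers of $p''$.

Jarnicki and Pflug (\cite{JarPfl2006}, Theorem 2.2; see \cite{JarPfl2011} for the
surrounding theory) proved that $S_k(X,\CF)$ is pluripolar if $\CF\subset\CO(X)$ and $X$
is an $\CF$--domain of holomorphy. They obtained a converse for fat domains in
$\CC^k\times\CC^\ell$. They also asked whether ``pluripolar'' can be improved to
``a countable union of locally analytic sets'', and answered in the negative by an example
whose exceptional set {\it contains} an uncountable compact polar set
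(\cite{JarPfl2006}, Remark 2.3).

We determine which sets are {\it equal} to an exceptional set (Theorem \ref{ThmMain}).
The answer for finite families differs from the general one, and it holds for every
target $Y$. It follows that pluripolarity is the best possible bound in general, whereas
for finite families and for Banach spaces such as $H^\infty(X)$ the exceptional set is a
countable union of compact pluripolar sets (Corollary \ref{CorExplicit}).
Theorem \ref{ThmConverse} turns the converse into a necessary and sufficient condition
for arbitrary Riemann domains. Domains of meromorphy are treated in Theorem \ref{ThmMero}.

The study of the radius of convergence by means of subharmonic functions goes back to
Hartogs \cite{Har1906} and Lelong \cite{Lel1941}. The reduction to countably many such
radii and analytic sets is taken from \cite{JarPfl2006}. The use of lacunary series is
classical (cf.~\cite{Sic2011}). The closest classification results known to us concern a
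different object, the convergence sets of divergent power series. In the projective line
these are the polar $F_\sigma$ sets (Lelong \cite{Lel1951}, Sathaye \cite{Sat1976});
for further results, and for series constructions related to ours, see
\cite{MaNee}, \cite{CheMa}, \cite{AlSLiuMa}.

\begin{remark}[Properties of sections]\label{RemSec}
(a) Let $X$ be an $\CF$--domain of holomorphy, let $U\subset V$ be domains in $\CC^n$, and
let $s$ be a section over $U$. If every $f\circ s$ extends to an $F_f\in\CO(V,Y)$, then $s$
extends to a section over $V$.

Indeed, let $V'$ be the set of points of $V$ near which there is a section $\sigma$ with
$f\circ\sigma=F_f$ for all $f$. By (W) these sections form one section over $V'$. By (E)
and the identity principle, $V'$ contains every polydisc $\PP(z,R)\subset V$ with
$z\in V'$. Hence $V'=V$.

(b) Let $\sigma$ be a section of $X_a$ over a neighborhood of $\overline{\PP(b,R)}$ and let
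$W\subset X$ be a neighborhood of the compact set $\sigma(\overline{\PP(b,R)})$. Then there
are a polydisc $U'\ni a$ and a section $s:U'\times\PP(b,R)\too W$ with $s(a,\cdot)=\sigma$.
This holds because $p$ is injective on that compact set, and therefore near it.

(c) If $\sigma$ is a section over $\PP(c,d)$ and $d=d_X(\sigma(c))<+\infty$, then the
continuous function $d_X\circ\sigma$ has infimum $0$.

Indeed, suppose that $d_X\circ\sigma\geq\eps>0$. The section over $\PP(w,\eps)$ through
$\sigma(w)$ agrees with $\sigma$ on the convex set $\PP(w,\eps)\cap\PP(c,d)$. If two of
the polydiscs $\PP(w,\eps)$ meet, then both contain the midpoint of their centers, which
lies in $\PP(c,d)$. So these sections form a section over $\PP(c,d+\eps)$; contradiction.
\end{remark}

Let $\Omega\subset\CC^k$ be open and let $(u_j)$ be a locally uniformly bounded sequence of
continuous plurisubharmonic (psh) functions on $\Omega$. A function of the form
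$\limsup_j u_j$ will be called a {\it Hartogs function}. We use two classes of envelopes:
\begin{itemize}
\item $\CE(\Omega)$ consists of the functions $\sup_j u_j$, with $(u_j)$ as above;
\item $\CH(\Omega)$ consists of the locally bounded functions which are upper envelopes of
non-empty families of Hartogs functions.
\end{itemize}
If $\psi^\ast$ denotes the upper semicontinuous regularization of $\psi$, we put
$$
N(\psi):=\{z\in\Omega:\psi(z)<\psi^\ast(z)\}.
$$

\begin{remark}[Properties of envelopes]\label{RemEnv}
(a) Functions of class $\CE(\Omega)$, and locally bounded psh functions on $\CC^k$, are
monotone limits of continuous psh functions. Hence they are Hartogs functions.

(b) A function $\psi\in\CE(\Omega)$ is lower semicontinuous. Thus $N(\psi)$ is its set of
discontinuity and is of type $F_\sigma$.

(c) If $\psi\in\CH(\Omega)$, then $\psi^\ast$ is psh and $N(\psi)$ is pluripolar.

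For the supremum or the upper limit of a locally uniformly bounded sequence of psh
functions this is the Bedford--Taylor theorem on negligible sets \cite{BedTay1982}. In
general, Choquet's lemma gives Hartogs functions $h_j\leq\psi$ with
$(\sup_j h_j)^\ast=\psi^\ast$. Then $\psi^\ast=(\sup_jh_j^\ast)^\ast$ and
$N(\psi)\subset N(\sup_jh_j^\ast)\cup\bigcup_jN(h_j)$.

(d) If $C\subset\CC$ is polar and $a\notin C$, then there is a subharmonic function $g$ on
$\CC$ with $g=-\infty$ on $C$ and $g(a)>-\infty$. This follows from Deny's theorem
\cite{Den1947} that polar $G_\delta$ sets are complete polar, since $C$ lies in a polar
$G_\delta$ set which omits $a$.
\end{remark}

\section{Main results -- exceptional sets}

By a {\it Hartogs domain} we mean here a domain
$\{(z,w)\in\CC^k\times\CC^\ell:|w_1|<e^{-\phi(z)}\}$, where $\phi$ is psh on $\CC^k$. A
Banach space $\CF\subset\CO(X)$ is {\it natural} if convergence in norm implies locally
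uniform convergence.

\begin{theorem}\label{ThmMain}
Let $k,\ell\geq1$ and $S\subset\CC^k$.

{\rm (a)} The following conditions are equivalent:
\begin{itemize}
\item[(i)] $S=S_k(X,\CF)$ for some $\CF$--domain of holomorphy $X$ over
$\CC^k\times\CC^\ell$ with $\CF\subset\CO(X)$;
\item[(ii)] the same holds with $X$ a Hartogs domain;
\item[(iii)] $S=N(\psi)$ for some $\psi\in\CH(\CC^k)$.
\end{itemize}

{\rm (b)} The following conditions are equivalent:
\begin{itemize}
\item[(i)] $S=S_k(X,\CF)$ for some $\CF$--domain of holomorphy $X$ over
$\CC^k\times\CC^\ell$, where $\CF$ is either a finite family of holomorphic mappings into
a complex space or a natural Banach space of functions;
\item[(ii)] the same holds with $X$ a Hartogs domain and $\CF=\{f\}\subset\CO(X)$;
\item[(iii)] $S$ is the set of discontinuity of some $\psi\in\CE(\CC^k)$.
\end{itemize}
\end{theorem}

The sets in (a) will be called {\it exceptional}, and those in (b) {\it exceptional of
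finite type}. Neither class depends on $\ell$. The following lemma shows that both classes
are local and closed under countable unions.

\begin{lemma}\label{LemUnion}
{\rm (a)} Let $\mathcal K$ stand for $\CE$ or $\CH$ and let $\psi_j\in\mathcal K(\Omega_j)$,
$j\in\NN$. Then $\bigcup_jN(\psi_j)=N(\psi)$ for some $\psi\in\mathcal K(\CC^k)$.

{\rm (b)} If $h$ is a Hartogs function on $\Omega$, then $N(h)=N(\psi)$ for some
$\psi\in\CE(\CC^k)$.
\end{lemma}

\begin{proof}
(a) First take one function $\chi\in\mathcal K(\Omega)$ and concentric balls
$B'\Subset B\Subset\Omega$. Let $|\chi|\leq M$ near $\overline B$. Choose a continuous psh
function $\rho$ on $\CC^k$, bounded from below, with $\rho<-M$ on $B'$ and $\rho>M+1$ on
$\partial B$. For a function $u$ on $\Omega$ put $\wdtl u:=\max\{u,\rho\}$ on $B$ and
$\wdtl u:=\rho$ on $\CC^k\setminus B$. If $u$ is continuous and psh, and $u\leq M+1$ on
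$\overline B$, then $\wdtl u$ is continuous and psh. For $\mathcal K=\CE$ this bound holds
for all terms of the sequence defining $\chi$. For $\mathcal K=\CH$ it holds, by the Hartogs
lemma, for all but finitely many terms of each defining sequence. Hence
$\wdtl\chi\in\mathcal K(\CC^k)$. Since $(\wdtl\chi)^\ast=\max\{\chi^\ast,\rho\}$ on $B$, and
$\wdtl\chi=\rho$ near $\CC^k\setminus B$, we have
$$
N(\chi)\cap B'\subset N(\wdtl\chi)\subset N(\chi).
$$
Covering each $\Omega_j$ by countably many balls $B'$ and adding constants, we may
therefore assume that $\Omega_j=\CC^k$ and $\psi_j\geq0$.

Choose $\eps_j>0$ so that $\psi:=\sum_j\eps_j\psi_j$ converges locally uniformly. If
$\mathcal K=\CE$, then $\psi_j$ is the limit of an increasing sequence $(u_{j,\nu})_\nu$ of
continuous psh functions $\geq0$, and
$\psi=\sup_\nu\sum_{j\leq\nu}\eps_ju_{j,\nu}\in\CE(\CC^k)$.
If $\mathcal K=\CH$, fix a point $a$ and $\delta>0$. Choose $m$ and Hartogs functions
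$h_j=\limsup_\nu u_{j,\nu}\leq\psi_j$ with $\sum_{j\leq m}\eps_jh_j(a)>\psi(a)-\delta$.
Passing to subsequences, we may assume that $u_{j,\nu}(a)\to h_j(a)$. Then
$h:=\limsup_\nu\sum_{j\leq m}\eps_ju_{j,\nu}$ is a Hartogs function with $h\leq\psi$ and
$h(a)>\psi(a)-\delta$. Thus $\psi\in\CH(\CC^k)$.

In both cases the psh functions $\psi^\ast$ and $\sum_j\eps_j\psi_j^\ast$ agree almost
everywhere, hence everywhere. This gives $N(\psi)=\bigcup_jN(\psi_j)$.

(b) Let $h=\limsup_ju_j$ and $h_m:=\sup_{j\geq m}u_j\in\CE(\Omega)$. If $c>h^\ast(a)$, then
by the Hartogs lemma there is a $j_0\geq m$ such that
$h_m\leq\max\{u_m,\dots,u_{j_0},c\}$ near $a$. Hence $h_m^\ast(a)\leq\max\{h_m(a),c\}$. It
follows that $h_m^\ast=\max\{h_m,h^\ast\}$, i.e.~$N(h_m)=\{h_m<h^\ast\}$. Since
$h_m\searrow h$, we get $N(h)=\bigcup_mN(h_m)$, and (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
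In both parts (ii) trivially implies (i). Steps 1--4 show that (i) implies (iii), and
Step 5 shows that (iii) implies (ii).

Let $X$ be an $\CF$--domain of holomorphy and $S=S_k(X,\CF)$. A finite family of mappings
may be replaced by one mapping into a product. So there are two cases.
\begin{itemize}
\item $\CF\subset\CO(X)$. We put $Y=Y_1:=\CC$ and $\iota_1:=\operatorname{id}$.
\item $\CF$ consists of one mapping into $Y$. We cover $Y$ by countably many open sets $Y_i$
with closed holomorphic embeddings $\iota_i:Y_i\too\CC^{m_i}$. This is possible because $Y$
is locally an analytic subset of a polydisc, and a polydisc has such an embedding.
\end{itemize}
Let $\Sigma$ be the set of all sections over products $U\times V$ of polydiscs
$U\subset\CC^k$, $V\subset\CC^\ell$ with rational centers and radii. It is countable.

\halfskip

Step 1. {\sl The set of those $a$ for which {\rm (W)} fails on $X_a$ is a countable union of
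sets $N(\psi)$ with $\psi$ of class $\CE$.}

This set is the union of the sets
$$
Z(s,s'):=\{a\in U: f(s(a,w))=f(s'(a,w)),\ w\in V,\ f\in\CF\},
$$
where $s,s'\in\Sigma$ are different sections over the same product $U\times V$. Each
$Z(s,s')$ is analytic in $U$, and it differs from $U$ because $X$ satisfies (W). Locally it
is the nowhere dense zero set of a holomorphic mapping $g$ with $\|g\|<1$. Such a set
equals $N(\sup_j\|g\|^{1/j})$.

\halfskip

Call a pair $(s,i)$ {\it admissible} if $s\in\Sigma$ and every $f\circ s$, $f\in\CF$, has
values in $Y_i$. Let $s$ be defined on $U\times V$ and let $b$ be the center of $V$. Write
$$
\iota_i(f(s(z,w)))=\sum_\beta c_{f,\beta}(z)(w-b)^\beta
$$
and define, on $U$,
$$
u_{f,\nu}:=\max_{|\beta|=\nu}\|c_{f,\beta}\|^{1/\nu},\qquad
h_f:=\limsup_{\nu\to+\infty}u_{f,\nu},\qquad \psi_{s,i}:=\sup_{f\in\CF}h_f.
$$
By the Cauchy inequalities $h_f$ is a Hartogs function, bounded by the reciprocal of the
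radius of $V$. Thus $\psi_{s,i}\in\CH(U)$. We shall use two facts, in which $a\in U$ and
$U'\subset U$ is a polydisc.
\begin{itemize}
\item[(A)] $\psi_{s,i}(a)\leq1/R$ iff for every $f\in\CF$ the germ of $f(s(a,\cdot))$ at $b$
extends to a holomorphic mapping $\PP(b,R)\too Y_i$.
\item[(B)] If $\psi_{s,i}\leq1/R$ on $U'$, then every $f\circ s$ extends from a neighborhood
of $U'\times\{b\}$ to a holomorphic mapping $U'\times\PP(b,R)\too Y_i$.
\end{itemize}
For the $\CC^{m_i}$--valued mappings $\iota_i\circ f\circ s$ these are the Cauchy--Hadamard
formula and the Hartogs lemma. By the identity principle the extensions have values in the
closed analytic set $\iota_i(Y_i)$, which gives (A) and (B).

\halfskip

Step 2. {\sl $N(\psi_{s,i})\subset S$ for every admissible pair.}

Let $a\in U\setminus S$ and $\psi_{s,i}(a)<1/R$. Take $R'>R$ with
$\psi_{s,i}(a)\leq1/R'$. By (A), and by (E) for $X_a$, there is a section $\sigma$ of $X_a$
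over $\PP(b,R')$ through $s(a,b)$, and every $f\circ\sigma$ has values in $Y_i$. The set
$W:=\bigcap_{f\in\CF}f^{-1}(Y_i)$ is open in both of our cases. Remark \ref{RemSec}(b) gives
a section $U'\times\PP(b,R)\too W$ through $s(a,b)$, with $a\in U'\subset U$. By (A),
$\psi_{s,i}\leq1/R$ on $U'$. Hence $\psi_{s,i}^\ast(a)=\psi_{s,i}(a)$.

\halfskip

Step 3. {\sl If {\rm (E)} fails on $X_a$, then $a\in N(\psi_{s,i})$ for some admissible pair.}

There are a section $\sigma$ of $X_a$ over $\PP(c,d)$, where $d=d_{X_a}(\sigma(c))$, and a
number $R>d$ such that every $f\circ\sigma$ extends to a mapping $g_f\in\CO(\PP(c,R),Y)$.
By Remark \ref{RemSec}(c) we find rational points $b_j\in\PP(c,d)$ with
$d_{X_a}(\sigma(b_j))\to0$. We may assume that $b_j\to b^\ast\in\PP(c,R)$. Choose $i$ and
$\eps>0$ so that $\PP(b^\ast,3\eps)\subset\PP(c,R)$ and $g_f(\PP(b^\ast,3\eps))\subset Y_i$
for all $f\in\CF$. Fix $b=b_j\in\PP(b^\ast,\eps)$ with $d_{X_a}(\sigma(b))<\eps$.

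There is an admissible pair $(s,i)$ such that $a\in U$, the center of $V$ is $b$, and
$s(a,b)=\sigma(b)$. By (A), $\psi_{s,i}(a)\leq1/(2\eps)$. If
$\psi_{s,i}^\ast(a)<1/\eps$, then (B) and Remark \ref{RemSec}(a) give a section over some
$U'\times\PP(b,\eps)$ through $\sigma(b)$, contrary to the choice of $b$. So
$a\in N(\psi_{s,i})$.

\halfskip

Step 4. {\sl Condition {\rm (i)} implies {\rm (iii)}.}

By Steps 2 and 3, $S$ is the union of the set from Step 1 and the countably many sets
$N(\psi_{s,i})$. In part (a) it remains to apply Lemma \ref{LemUnion}(a).

In part (b) it suffices, by Lemma \ref{LemUnion}, to see that $\psi_{s,i}$ is a Hartogs
function. For one mapping this is clear. For a natural Banach space put
$u_\nu:=\sup_{\|f\|\leq1}u_{f,\nu}$. The unit ball of $\CF$ is locally uniformly bounded.
Hence, for each $\beta$, the functions $c_{f,\beta}$ with $\|f\|\leq1$ are equicontinuous,
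and $(u_\nu)$ is a locally uniformly bounded sequence of continuous psh functions. Clearly
$\psi_{s,i}\leq\limsup_\nu u_\nu$. If $\psi_{s,i}(a)<t$, then
$\sup_\beta|c_{f,\beta}(a)|t^{-|\beta|}<+\infty$ for each $f$. By the Banach--Steinhaus
theorem, $u_\nu(a)^\nu\leq Ct^\nu$ with $C$ independent of $\nu$. Thus
$\psi_{s,i}=\limsup_\nu u_\nu$.

\halfskip

Step 5. {\sl Let $\psi=\sup_{h\in I}h\in\CH(\CC^k)$, where $I$ is a family of Hartogs
functions, and let $D:=\{(z,w):|w_1|<e^{-\psi^\ast(z)}\}$. Then there is a family
$\CF=\{f_h:h\in I\}\subset\CO(D)$ such that $D$ is an $\CF$--domain of holomorphy and
$S_k(D,\CF)=N(\psi)$.}

This will finish the proof, because for $\psi\in\CE(\CC^k)$ we may take $I=\{\psi\}$.

We use Bremermann's theorem (\cite{Bre1956}, see also \cite{Sib1975}): a continuous psh
function on $\CC^k$ can be approximated, uniformly on any compact set, by maxima of finitely
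many functions $\frac1m\log|g|$ with $m\in\NN$ and $g\in\CO(\CC^k)$. Let
$h=\limsup_ju_j\in I$. Approximate $u_j$ within $1/j$ on the ball $\{\|z\|\leq j\}$, and
list the pairs $(m,g)$ so obtained, block after block, as $(m_\nu,g_\nu)$. Since $(m,g)$ may
be replaced by $(qm,g^q)$, $q\in\NN$, we may assume that $m_{\nu+1}\geq2m_\nu$. The functions
$\frac1{m_\nu}\log|g_\nu|$ are locally uniformly bounded from above, and their upper limit
is $h$ at every point. By the Hartogs lemma the series
$$
f_h(z,w):=\sum_{\nu=1}^\infty g_\nu(z)w_1^{m_\nu}
$$
converges locally uniformly in $D$. For each $a$, the series $f_h(a,\cdot)$ has radius of
convergence $e^{-h(a)}$ in $w_1$. By Hadamard's gap theorem its circle of convergence is a
natural boundary. Consequently, for $(a,b)\in D$, the germs of all the $f_h(a,\cdot)$ at $b$
extend to $\PP(b,R)$ if and only if
\begin{equation}\label{EqGap}
|b_1|+R\leq e^{-\psi(a)}.
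\end{equation}
On the other hand, $d_{D_a}(b)=e^{-\psi^\ast(a)}-|b_1|$, and (W) is trivial for univalent
domains. Hence $S_k(D,\CF)=N(\psi)$.

It remains to verify (E) for $D$. Let $(a,b)\in D$, $r:=d_D(a,b)$, and suppose that all the
$f_h$ extend from $\PP((a,b),r)$ to $\PP((a,b),R)$ with $R>r$. Applying \eqref{EqGap} at the
points $(z,b)$ we get $\psi\leq-\log(|b_1|+R)$ on $\PP(a,r)$. The same bound then holds for
$\psi^\ast$ on $\PP(a,r)$. It also holds on $\overline{\PP(a,r)}$, because a segment is not
thin at its endpoints (cf.~\cite{Ran1995}, \S\;3.8). Thus
$\overline{\PP(a,r)}\times\PP(b,R)\subset D$, so $d_D(a,b)>r$; contradiction.
\end{proof}

\begin{remark}
For general targets one cannot allow infinite families. Let $(a_j,b_j)$ be a dense sequence
in $\CC^2\setminus\overline\DD^2$, and let $\CF$ consist of the holomorphic mappings
$(w-b_j)/(z-a_j)$ from $\DD^2$ to the Riemann sphere $\wdht\CC$. The $j$-th mapping has no
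continuous extension to $(a_j,b_j)$, so $\DD^2$ is an $\CF$--domain of holomorphy. All the
restrictions to $\{a\}\times\DD$ extend to $\{a\}\times\CC$. Hence $S_1(\DD^2,\CF)=\DD$.
\end{remark}

We turn to the converse. A domain of holomorphy need be neither univalent nor fat, and the
next theorem uses neither assumption.

\begin{theorem}\label{ThmConverse}
Let $X$ be a connected Riemann domain over $\CC^k\times\CC^\ell$, let
$\varnothing\neq\CF\subset\CO(X)$, and let $\alpha:(X,p)\too(\wdht X,\wdht p)$ be the
$\CF$--envelope of holomorphy. Put $S_k:=S_k(X,\CF)$, $S^\ell:=S^\ell(X,\CF)$.

{\rm (a)} If $S_k$ and $S^\ell$ have empty interior, then $\alpha$ is injective,
$\alpha(X)$ is dense in $\wdht X$, and
$\wdht p(\wdht X\setminus\alpha(X))\subset S_k\times S^\ell$.

{\rm (b)} The following conditions are equivalent:
\begin{itemize}
\item[(i)] $X$ is an $\CF$--domain of holomorphy;
\item[(ii)] $X$ is pseudoconvex and $S_k$, $S^\ell$ are pluripolar;
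\item[(iii)] $X$ is pseudoconvex, $S_k$ has Lebesgue measure zero, and
$\intt S^\ell=\varnothing$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) If $\alpha$ were not injective, there would be different sections $s,s'$ over a product
$U\times V$ of polydiscs with $f\circ s=f\circ s'$ for all $f\in\CF$. Then $U\subset S_k$,
which is excluded. So we may regard $X$ as an open subset of $\wdht X$.

Consider a univalent open subset of $\wdht X$, identified with a product $U\times V$ of
polydiscs, which meets $X$. If $a\in U\setminus S_k$ and $\{a\}\times V$ meets $X$, then
$\{a\}\times V\subset X$, by Remark \ref{RemSec}(a) applied to $X_a$. Such a point $a$
exists, since $\intt S_k=\varnothing$. The same argument in the other direction now gives
$U\times(V\setminus S^\ell)\subset X$. As $V\setminus S^\ell\neq\varnothing$, it follows that
$(U\setminus S_k)\times V\subset X$. Thus $(U\times V)\setminus X\subset S_k\times S^\ell$,
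and $X$ is dense in $U\times V$. Therefore the closure of $X$ is open, and so it equals
$\wdht X$. Hence every such product meets $X$, and (a) follows.

(b) Recall that $X$ is pseudoconvex iff it is an $\CO(X)$--domain of holomorphy (Oka's
theorem, cf.~\cite{JarPfl2000}). Hence (i) implies (ii) by Theorem \ref{ThmMain} and Remark
\ref{RemEnv}(c). Obviously (ii) implies (iii).

Assume (iii) and take $x\in\wdht X$. Identify a neighborhood of $x$ with
$U\times\PP(b_0,3r)$, where $x=(a_0,b_0)$, and choose $b\in\PP(b_0,r)\setminus S^\ell$. By
(a), $X$ contains $U\times\{b\}$ and $(U\setminus S_k)\times\PP(b,2r)$. Shrinking $U$, we
may assume that $U\times\PP(b,\eps)\subset X$ for some $\eps\in(0,r)$. For $g\in\CO(X)$ let
$h_g$ be the Hartogs function on $U$ defined as in the previous proof. Then
$h_g\leq1/(2r)$ on $U\setminus S_k$. Thus the psh function $h_g^\ast$ is at most $1/(2r)$
almost everywhere, hence everywhere. So every $g\in\CO(X)$ extends to $U\times\PP(b,2r)$.
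By Remark \ref{RemSec}(a) for the family $\CO(X)$, this product lies in $X$. In particular
$x\in X$, and so $X=\wdht X$.
\end{proof}

\begin{remark}
(a) Theorem \ref{ThmConverse}(a) contains the converse theorem of \cite{JarPfl2006}. For if
$X=D$ is a fat domain, then $\wdht p(\wdht X)\subset\intt\overline D=D$. The mapping
$\alpha\circ\wdht p$ is the identity on the dense set $\alpha(D)$, hence on $\wdht X$, and
so $\alpha$ is onto.

(b) Pseudoconvexity cannot be omitted in Theorem \ref{ThmConverse}(b), as the punctured
bidisc shows (\cite{JarPfl2006}, Remark 2.4). Nor can ``measure zero'' be replaced by
``nowhere dense''. Let $\chi<0$ be subharmonic on $\DD$, equal to $-\infty$ on a dense set
and finite at $0$. The set $A:=\{\chi\geq2\chi(0)\}$ is closed and nowhere dense in $\DD$.
The pseudoconvex open set
$$
D:=\{(z,w)\in\DD^2:\chi(z)+\chi(w)<2\chi(0)\}
$$
contains the connected dense set $\DD^2\setminus(A\times A)$, but not the origin. For
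$\CF:=\CO(\DD^2)|_D$ both exceptional sets lie in $A$, although $D$ is not an
$\CF$--domain of holomorphy.
\end{remark}

\section{Applications -- sharp bounds and meromorphic functions}

We first translate Theorem \ref{ThmMain} into statements about sets alone.

\begin{corollary}\label{CorExplicit}
{\rm (a)} A subset of $\CC$ is exceptional iff it is polar. It is exceptional of finite type
iff it is a polar $F_\sigma$ set.

{\rm (b)} A subset of $\CC^k$ is contained in an exceptional set iff it is pluripolar. Every
complete pluripolar subset of $\CC^k$ is the exceptional set of a countable family.

{\rm (c)} A subset of $\CC^k$ is contained in an exceptional set of finite type iff it is
covered by countably many compact pluripolar sets.

{\rm (d)} Let $S\subset\CC^k$ be exceptional and let $L$ be a locally closed complex
submanifold of $\CC^k$ of positive dimension. Then $S\cap L$ is either pluripolar in $L$ or
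of positive measure in $L$.
\end{corollary}

Thus exceptional sets of finite type are of the first Baire category, while the exceptional
set of a countable family may be a dense $G_\delta$. By (d), the compact pluripolar set
$[0,1]\times\{0\}\subset\CC^2$ is not exceptional, so (a) does not carry over to higher
dimensions.

\begin{proof}
In (a)--(c) the conditions are necessary by Theorem \ref{ThmMain} and Remark
\ref{RemEnv}(b),(c). We prove that they are sufficient, beginning with (b).

(b) Let $g\not\equiv-\infty$ be psh on $\CC^k$ and put $\psi:=\sup_je^{g/j}$. Then $\psi=0$
on $\{g=-\infty\}$ and $\psi=\max\{e^g,1\}$ elsewhere. Hence $N(\psi)=\{g=-\infty\}$, and
Step 5 above gives a countable family. By Josefson's theorem \cite{Jos1978} every
pluripolar set lies in such a set $\{g=-\infty\}$.

(c) Let $K\subset\{g=-\infty\}$ be compact, with $g$ as in (b). Choose smooth psh functions
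$g_j\searrow g$ with $g_j\leq-j$ on $K$. Then $\psi:=\sup_je^{g_j/j}\in\CE(\CC^k)$. We have
$\psi\leq1/e$ on $K$ and $\psi\geq1$ on the dense set $\{g>-\infty\}$. Thus
$K\subset N(\psi)$, and we conclude by Lemma \ref{LemUnion}(a).

(a) If $K\subset\CC$ is compact and polar, then by Evans' theorem (cf.~\cite{Ran1995},
\S\;5.5) $K=\{g=-\infty\}$ for a subharmonic function $g$ on $\CC$ which is harmonic off
$K$. The function $\psi$ from (b) then belongs to $\CE(\CC)$. Lemma \ref{LemUnion}(a) gives
all polar $F_\sigma$ sets.

Now let $S$ be any polar set and let $B$ be a disc. For $a\in B\setminus S$ take $g_a$ as in
Remark \ref{RemEnv}(d), with $g_a=-\infty$ on $S$ and $g_a<0$ on $B$. On $B$, the upper
envelope $\psi$ of the Hartogs functions $e^{g_a/j}$, $a\in B\setminus S$, $j\in\NN$, is the
characteristic function of $B\setminus S$. Hence $N(\psi)=S\cap B$, and Lemma
\ref{LemUnion}(a) applies again.

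(d) Let $S=N(\psi)$, $\psi\in\CH(\CC^k)$. In local coordinates $\psi|_L$ is of class $\CH$.
Its regularization $\chi$ on $L$ is psh, $\chi\leq\psi^\ast|_L$, and
$$
S\cap L=N(\psi|_L)\cup\{\chi<\psi^\ast|_L\}.
$$
The first set is pluripolar in $L$. The second one is empty or of positive measure, because
psh functions which agree almost everywhere are equal.
\end{proof}

The freedom in the choice of the target lets us treat meromorphic functions. If
$\CF\neq\varnothing$ is a family of meromorphic functions on $X$, we call $X$ an
{\it $\CF$--domain of meromorphy} if (E) and (W) hold with meromorphic extensions. Remark
\ref{RemSec}(a) remains valid, with the same proof. Here $\CF_a$ consists of the
restrictions of those $f\in\CF$ whose pole set contains no component of $X_a$.

\begin{theorem}\label{ThmMero}
Let $X$ be a connected $\CF$--domain of meromorphy over $\CC^k\times\CC^\ell$. Then there is
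a pluripolar set $P\subset\CC^k$ such that $X_a$ is an $\CF_a$--domain of meromorphy for
every $a\in p'(X)\setminus P$. If $\CF$ is finite, then $P$ may be chosen of type $F_\sigma$.
\end{theorem}

\begin{proof}
If (E) or (W) fails, then it fails for polydiscs with rational centers and radii. So $X$ is
a domain of meromorphy for a countable subfamily, and we may assume that $\CF$ is at most
countable.

For $f\in\CF$ let $W_f$ be the component of the sheaf of meromorphic germs on
$\CC^{k+\ell}$ which contains the germs of $f$. Let $\alpha_f:X\too W_f$ be the natural
mapping and $\wdht f$ the natural extension of $f$. By the theorems of E.~E.~Levi and Oka,
$W_f$ is Stein (cf.~\cite{JarPfl2000}, \S\;3.6). If $I_f$ is the indeterminacy set of
$\wdht f$, then $W_f\setminus I_f$ is a domain of holomorphy for the single mapping
$\wdht f:W_f\setminus I_f\too\wdht\CC$. Let $P_f$ be the union of its exceptional set and
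the set of those $a$ for which the pole set of $\wdht f$ contains a component of $(W_f)_a$.
The latter set is a countable union of proper analytic subsets of polydiscs. By Theorem
\ref{ThmMain}(b), $P_f$ is a pluripolar $F_\sigma$ set.

We claim that for $a\notin P_f$ the slice $(W_f)_a$ satisfies the meromorphic condition (E)
for $\wdht f$. Let $\sigma$ be a section of this slice over $\PP(b,r)$, and let
$\wdht f\circ\sigma$ extend to a meromorphic function on $\PP(b,R)$ with indeterminacy set
$J$. Restrict $\sigma$ to a small polydisc on which it avoids the poles of $\wdht f$. By
Remark \ref{RemSec}(a), applied to $(W_f\setminus I_f)_a$, this restriction extends to a
section over the domain $\PP(b,R)\setminus J$. Since $J$ has codimension at least $2$ and
$W_f$ is Stein, the section extends across $J$. The claim is proved.

Let $s\in\Sigma$ be a section of $X$ over $U\times\PP(b,r)$. As $W_f$ is pseudoconvex, the
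function
$$
\phi_{s,f}(z):=1/d_{(W_f)_z}(\alpha_f(s(z,b))),\quad z\in U,
$$
is psh, and $0\leq\phi_{s,f}\leq1/r$. Put $\phi_s:=\sup_f\phi_{s,f}$. The set $N(\phi_s)$ is
pluripolar, and it is empty if $\CF$ is finite. Let $a\in U$ lie outside $N(\phi_s)$ and
outside all the $P_f$, and suppose that every $f(s(a,\cdot))$ extends meromorphically to
$\PP(b,R)$. By the claim, $\phi_s(a)\leq1/R$. So for $r<R'<R$ we have $\phi_s<1/R'$ on a
polydisc $U'\ni a$. By Remark \ref{RemSec}(b) the resulting sections of the slices
$(W_f)_z$, $z\in U'$, form a section of $W_f$ over $U'\times\PP(b,R')$. Hence every
$f\circ s$ extends meromorphically to this product, and Remark \ref{RemSec}(a) gives
$d_{X_a}(s(a,b))\geq R'$. Thus $X_a$ satisfies (E) whenever
$a\notin\bigcup_fP_f\cup\bigcup_sN(\phi_s)$.

Finally, for different $s,s'\in\Sigma$ over $U\times V$ choose $f\in\CF$ with
$f\circ s\neq f\circ s'$. The poles of these two functions and the zeros of their
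difference form a proper analytic subset of $U\times V$. The points $a$ for which it
contains $\{a\}\times V$ form a proper analytic subset of $U$. If $a$ also avoids these
countably many sets, then $X_a$ satisfies (W).
\end{proof}

\section{A counterexample -- plurisubharmonic envelopes}

In view of Theorem \ref{ThmMain}(b) one might expect that in part (a) the Hartogs functions
can be replaced by psh functions. For $k=1$ this is so: the proof of Corollary
\ref{CorExplicit}(a) uses only subharmonic functions, and the operations in Lemma
\ref{LemUnion}(a) preserve their envelopes. We show that it is false for $k\geq3$. We do
not know whether this simplification is possible for $k=2$.

\begin{theorem}\label{ThmExample}
For $k\geq3$ there is an exceptional set in $\CC^k$ which is not of the form $N(\psi)$ with
$\psi$ the upper envelope of a family of psh functions on $\CC^k$, locally bounded from
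above.
\end{theorem}

Put $\Omega:=\DD\times\CC$ and $\theta(z):=1+|z|^2$. We also regard $\theta$ as a function
of $(z,w)\in\Omega$. The main point is to exclude one given regularization.

\begin{lemma}\label{LemExample}
For every psh function $\phi\geq0$ on $\CC^2$ there is a set $E\subset\Omega$ such that:
\begin{itemize}
\item[(a)] there is no family $\CU$ of psh functions $0\leq u\leq\phi$ on $\Omega$ with
$E=\{\sup_{u\in\CU}u<\phi\}$;
\item[(b)] for every $a\in\Omega\setminus E$ there is a Hartogs function $h\leq\theta$ on
$\Omega$ with $h(a)=\theta(a)$ and $h\leq0$ on $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T:=\{0,1\}^{\NN}$ and $K:=\{z\in\CC:|z|\leq1/2\}$. Fix smooth psh functions
$\phi_i\searrow\phi$ on $\CC^2$. We shall construct curves indexed by $T$ and select at most
one point for each index.

\halfskip

Step 1. {\sl The curves.}

We choose inductively finite sets $Q_1\subset Q_2\subset\dots\subset\DD$, integers $i_n$,
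and polynomials $P_n(z)=\eps_n\prod_{q\in Q_n}(z-q)$, $\eps_n>0$. For a finite or infinite
sequence $t$ of zeros and ones we write $g_t:=\sum_nt_nP_n$.

Suppose that the choices have been made for all indices smaller than $n$, and put
$Q_0:=\varnothing$. Take a sequence $(q_j)$ in $\DD$, containing $Q_{n-1}$, such that for
each $\tau\in\{0,1\}^{n-1}$ the points of the graph of the function
$\phi^\tau(z):=\phi(z,g_\tau(z))$ which lie over the $q_j$ are dense in this graph. The
following holds for all large $i$.
\begin{itemize}
\item[$(\ast)$] Let $\tau\in\{0,1\}^{n-1}$ and $g\in\CO(\DD)$, $|g-g_\tau|\leq1/i$. Let $v$
be subharmonic on $\DD$, with $0\leq v(z)\leq\phi(z,g(z))$ and
$v(q_j)\geq\phi^\tau(q_j)-1/i$ for $j\leq i$. Then
$\int_K\big(\phi_i(z,g(z))-v(z)\big)\,dA(z)\leq4^{-n-1}$, where $dA$ denotes area.
\end{itemize}
Otherwise there are counterexamples $g^i,v^i$, with a fixed $\tau$, for infinitely many $i$.
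The $v^i$ are uniformly bounded. Along a subsequence they converge in $L^1_{\rm loc}$ to a
subharmonic function $v\geq\limsup v^i$ (cf.~\cite{Hor1994}, \S\;3.2). Then
$v(q_j)\geq\phi^\tau(q_j)$ for all $j$. By upper semicontinuity of $v$ and the choice of
$(q_j)$, we get $v\geq\phi^\tau$ on $\DD$. Since
$\limsup\phi_i(z,g^i(z))\leq\phi^\tau(z)$, Fatou's lemma shows that the upper limit of the
integrals is at most $0$; contradiction.

Fix $i=i_n$ such that $(\ast)$ holds and $Q_n:=\{q_1,\dots,q_{i_n}\}\supset Q_{n-1}$.
Choose $\eps_n$ so small that on $\overline\DD$
$$
|P_n|\leq\tfrac12\min\{1/i_n,\ 4^{-(n-1)2^{n-1}}\},\qquad
|P_n|\leq\tfrac13|P_{n-1}|\quad(n\geq2).
$$
This completes the induction. Put $Q:=\bigcup_nQ_n$. We have $\sum_n|P_n|<1$ on $\DD$, and
if $t,t'\in T$ first differ at the place $n$, then
\begin{equation}\label{EqCurves}
\tfrac12|P_n|\leq|g_t-g_{t'}|\leq\tfrac32|P_n|\quad\text{on }\DD.
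\end{equation}
On $\Omega$ define
$$
d(z,w):=\min_{t\in T}|w-g_t(z)|,\qquad
\lambda_n(z,w):=\prod_{\tau\in\{0,1\}^n}|w-g_\tau(z)|^{1/(n2^n)},
$$
and let $\Lambda:=\{d=0\}$ be the union of our curves. The functions $\lambda_n$ are
continuous and psh, and
\begin{equation}\label{EqLambda}
d^{1/n}\leq\lambda_n\leq(1+|w|)^{1/n}\ \text{ on }\Omega,\qquad
\lambda_n\leq1/4\ \text{ on }\Lambda.
\end{equation}

\halfskip

Step 2. {\sl The set $E$ and the proof of {\rm (a)}.}

We use the standard diagonal argument with a universal open set. Let $(B_n)$ be a base of
the topology of $T\times K$ and put $G(t):=\bigcup_{n:\,t_n=1}B_n$. Every open subset of
$T\times K$ equals some $G(t)$. The set $F:=\{(t,z)\in T\times K:(t,z)\notin G(t)\}$ is
compact; let $T_0$ be its projection to $T$. Fix a continuous surjection
$\gamma:[0,1]\too K$ and put
$$
y(t):=\min\{y\in[0,1]:(t,\gamma(y))\in F\},\qquad x(t):=\gamma(y(t)),\qquad t\in T_0.
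$$
The sets $\{y\leq c\}$ are compact. Hence preimages of open sets under $y$, and so under
$x$, are $\sigma$--compact. Define
$$
E:=\{(x(t),g_t(x(t))):t\in T_0,\ x(t)\notin Q\}.
$$

Suppose that a family $\CU$ as in (a) exists. The finitely many points $(q,g_\tau(q))$,
$q\in Q_n$, $\tau\in\{0,1\}^{n-1}$, are not in $E$. So there is a maximum $u_n$ of finitely
many members of $\CU$ with $u_n\geq\phi-1/i_n$ at these points. Let $t\in T$ and
$\tau=(t_1,\dots,t_{n-1})$. Then $g_t=g_\tau$ on $Q_n$ and $|g_t-g_\tau|\leq1/i_n$, so
$(\ast)$ applies to $g_t$ and $v(z)=u_n(z,g_t(z))$. Therefore the open set
$$
G_n:=\{(t,z)\in T\times K:(\phi_{i_n}-u_n)(z,g_t(z))>2^{-n}\}
$$
has, over each $t$, a fiber of area at most $2^{-n-2}$. Let $W\supset Q$ be an open set of
area less than $1/4$ and put $G:=(T\times(W\cap K))\cup\bigcup_nG_n$. The fibers of $G$ have
area less than $1/2$, so none of them is all of $K$.

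Take $t$ with $G=G(t)$. Then $t\in T_0$ and $(t,x(t))\notin G$. Hence the point
$e:=(x(t),g_t(x(t)))$ belongs to $E$, and $u_n(e)\geq\phi(e)-2^{-n}$ for all $n$;
contradiction.

\halfskip

Step 3. {\sl Let $q\in\DD$, let $C_1,C_2,\dots\subset T$ be disjoint compact sets, and let
$0\leq v_j\leq\theta$ be continuous subharmonic functions on $\DD$. If $q\in Q$, assume that
all the $v_j$ have the same germ at $q$. Then there is a Hartogs function $h\leq\theta$ on
$\Omega$ such that $h=\theta$ off $\Lambda$ and}
$$
h(z,g_t(z))\leq v_j(z),\qquad h(q,g_t(q))=v_j(q),\qquad t\in C_j,\ z\in\DD.
$$

Fix $m\in\NN$. Choose $n$ so that none of the sets
$T_\tau:=\{t\in T:(t_1,\dots,t_n)=\tau\}$, $\tau\in\{0,1\}^n$, meets two of the sets
$C_1,\dots,C_m$. Let $j(\tau)\leq m$ be the index of the one it meets, and $j(\tau):=1$ if
there is none. Put
$$
v^\tau(z):=\max\Big\{0,\ v_{j(\tau)}(z)+
\eta\sum_{q'\in Q_n\setminus\{q\}}\log\frac{|z-q'|}2\Big\},
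$$
where $\eta>0$ is so small that $v^\tau(q)\geq v_{j(\tau)}(q)-1/m$. These functions are
continuous and subharmonic, $v^\tau\leq v_{j(\tau)}$, and they all coincide on a
neighborhood $W'$ of $Q_n$. By \eqref{EqCurves} there is a $\delta>0$ such that different
open sets
$$
O_\tau:=\{(z,w)\in\Omega:|w-g_t(z)|<\delta\text{ for some }t\in T_\tau\}
$$
meet only over $W'$. So the formula $v(z,w):=v^\tau(z)$ on $O_\tau$ defines a continuous psh
function $0\leq v\leq\theta$ on $\{d<\delta\}$.

Put $\rho_m:=\theta+4(\lambda_\nu-1)+1/m$. By \eqref{EqLambda}, $\rho_m\leq0$ on $\Lambda$,
and we may choose $\nu\geq m$ so that $\rho_m\geq\theta$ on $\{d\geq\delta/2\}$. Let
$h_m:=\max\{v,\rho_m\}$ on $\{d<\delta\}$ and $h_m:=\rho_m$ elsewhere. Then $h_m$ is
continuous and psh on $\Omega$, and $h_m=v$ on $\Lambda$. By \eqref{EqLambda} the sequence
$(h_m)$ is locally uniformly bounded and tends to $\theta$ off $\Lambda$. The function
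$h:=\limsup_mh_m$ has the required properties.

\halfskip

Step 4. {\sl Proof of {\rm (b)}.}

Let $q$ be the first coordinate of $a$. If $a\notin\Lambda$, apply Step 3 with $C_1=T$ and
all $v_j=0$. So let $a=(q,g_{t^0}(q))$ with $t^0\in T$.

For each $c\in\DD\setminus\{q\}$ there is a continuous subharmonic function
$0\leq\omega_c\leq\theta$ on $\DD$ which vanishes near $c$ and equals $\theta$ near $q$.
Indeed, since $\theta$ is strictly subharmonic, we may take
$\omega_c:=\max\{0,\theta+\eta\kappa\log(|z-c|/2)\}$. Here $\kappa\geq0$ is smooth, has
compact support in $\DD\setminus\{q\}$ and equals $1$ near $c$, and $\eta>0$ is small.

Suppose that $q\notin Q$. Put $C_1:=\{t^0\}$, split $T\setminus\{t^0\}$ into disjoint
compact sets $C_2,C_3,\dots$, and put $v_j:=0$ for $j\geq2$. If $t^0\in T_0$, then
$x(t^0)\neq q$ because $a\notin E$, and we put $v_1:=\omega_{x(t^0)}$. Otherwise we put
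$v_1:=\theta$. Step 3 gives the required $h$.

Suppose that $q\in Q$. Cover $\DD\setminus\{q\}$ by countably many open discs, on each of
which some $\omega_c$ vanishes. The set $\{t\in T_0:x(t)\neq q\}$ is a countable union of
compact sets $C_j$, each mapped by $x$ into one of these discs. We may assume that the $C_j$
are disjoint, since every open subset of $T$ is a countable disjoint union of compact sets.
Let $v_j$ be the corresponding function $\omega_c$. If $t^0$ lies in no $C_j$, add the set
$\{t^0\}$ with the function $\theta$. No point of $E$ has first coordinate $q$, so Step 3
again gives the required $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExample}]
Let $C\subset\DD$ be a polar Cantor set. There are only continuum many non-negative psh
functions on $\CC^3$, so we may list them as $\Phi_\zeta$, $\zeta\in C$. Let $E_\zeta$ be
the set given by Lemma \ref{LemExample} for $\phi=\Phi_\zeta(\cdot,\zeta)$, and put
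$$
S:=\bigcup_{\zeta\in C}E_\zeta\times\{\zeta\}\subset\Omega\times\DD.
$$

Let $(a,\zeta_0)\in(\Omega\times\DD)\setminus S$. If $\zeta_0\in C$, take $h$ from Lemma
\ref{LemExample}(b) for $a$ and $E_{\zeta_0}$; otherwise take $h:=\theta$. By Remark
\ref{RemEnv}(d) there is a subharmonic function $g$ on $\CC$, negative on $\DD$, finite at
$\zeta_0$, and equal to $-\infty$ on $C\setminus\{\zeta_0\}$. Since $g$ is a decreasing limit
of continuous subharmonic functions, $\max\{h(z,w)+\eps g(\zeta),0\}$ is a Hartogs function
on $\Omega\times\DD$ for each $\eps>0$. The upper envelope $\chi$ of all these functions,
over all $(a,\zeta_0)$ and $\eps$, equals $0$ on $S$ and $\theta$ elsewhere. As $S$ has no
interior points, $N(\chi)=S$. Regard $\chi$ as a function on
$\Omega\times\DD\times\CC^{k-3}$. By Lemma \ref{LemUnion}(a) and Theorem \ref{ThmMain}(a),
the set $S\times\CC^{k-3}$ is exceptional.

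Suppose that $S\times\CC^{k-3}=N(\psi)$, where $\psi$ is an upper envelope of psh functions
$u$ as in the statement. Replacing $u$ by $e^u$, we may assume that all $u\geq0$. Then the
restriction of $\psi^\ast$ to $\CC^3\times\{0\}$ equals $\Phi_\zeta$ for some $\zeta\in C$.
The restrictions of the functions $u$ to $\Omega\times\{\zeta\}\times\{0\}$ contradict Lemma
\ref{LemExample}(a) for $E_\zeta$.
\end{proof}

\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{AlSLiuMa} B.~Al-Shutnawi, H.~Liu, D.~Ma, {\it On convergence sets of power series
with holomorphic coefficients}, arXiv:1707.04054.

\bibitem{BedTay1982} E.~Bedford, B.~A.~Taylor, {\it A new capacity for plurisubharmonic
functions}, Acta Math. {\bf 149} (1982), 1--40.

\bibitem{Bre1956} H.~J.~Bremermann, {\it On the conjecture of the equivalence of the
plurisubharmonic functions and the Hartogs functions}, Math. Ann. {\bf 131} (1956), 76--86.

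\bibitem{CheMa} J.~Chen, D.~Ma, {\it Pluripolar hulls and convergence sets},
arXiv:1710.08827.

\bibitem{Den1947} J.~Deny, {\it Sur les infinis d'un potentiel}, C. R. Acad. Sci. Paris
{\bf 224} (1947), 524--525.

\bibitem{Har1906} F.~Hartogs, {\it Zur Theorie der analytischen Funktionen mehrerer
unabh\"angiger Ver\"anderlichen}, Math. Ann. {\bf 62} (1906), 1--88.

\bibitem{Hor1994} L.~H\"ormander, {\it Notions of Convexity}, Birkh\"auser, 1994.

\bibitem{JarPfl2000} M.~Jarnicki, P.~Pflug, {\it Extension of Holomorphic Functions},
de Gruyter Expositions in Mathematics 34, Walter de Gruyter, 2000.

\bibitem{JarPfl2006} M.~Jarnicki, P.~Pflug, {\it A remark on separate holomorphy},
Studia Math. {\bf 174} (2006), 309--317; numbering as in arXiv:math/0507305.

\bibitem{JarPfl2011} M.~Jarnicki, P.~Pflug, {\it Separately Analytic Functions},
EMS Tracts in Mathematics 16, European Mathematical Society, 2011.

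\bibitem{Jos1978} B.~Josefson, {\it On the equivalence between locally polar and globally
polar sets for plurisubharmonic functions on $\CC^n$}, Ark. Mat. {\bf 16} (1978), 109--115.

\bibitem{Lel1941} P.~Lelong, {\it Sur quelques probl\`emes de la th\'eorie des fonctions de
deux variables complexes}, Ann. Sci. \'Ecole Norm. Sup. {\bf 58} (1941), 83--177.

\bibitem{Lel1951} P.~Lelong, {\it On a problem of M.~A.~Zorn}, Proc. Amer. Math. Soc.
{\bf 2} (1951), 11--19.

\bibitem{MaNee} D.~Ma, T.~S.~Neelon, {\it On convergence sets of formal power series},
arXiv:1205.2577.

\bibitem{Ran1995} T.~Ransford, {\it Potential Theory in the Complex Plane}, Cambridge
University Press, 1995.

\bibitem{Sat1976} A.~Sathaye, {\it Convergence sets of divergent power series},
J. Reine Angew. Math. {\bf 283/284} (1976), 86--98.

\bibitem{Sib1975} N.~Sibony, {\it Prolongement des fonctions holomorphes born\'ees et
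m\'etrique de Carath\'eodory}, Invent. Math. {\bf 29} (1975), 205--230.

\bibitem{Sic2011} J.~Siciak, {\it Some gap power series in multidimensional setting},
Ann. Univ. Mariae Curie-Sk\l odowska Sect. A {\bf 65} (2011), no.~2, 179--190.

\end{thebibliography}

\end{document}
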